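\documentclass[aps,prd,11pt,notitlepage]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{The range of the First-Order Euler-Lagrange formalism and a classification of its sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The First-Order Euler-Lagrange (FOEL) formalism reduces the order of field equations by adding a total derivative to the lagrangian, and has been claimed to apply whenever a reduction of order exists. We determine which reductions it produces. For systems of Cauchy-Kovalevskaya type the criterion is a finite test, and the total derivative is unique and explicit. We use this to list all FOEL systems of this type for generalised Skyrme models, with any target space and in any dimension $d\ge 2$, and for Yang-Mills theory. The claim of universality is false: the planar O(7) sigma model has a reduction of this type with finite-energy solutions, but no FOEL system of this type.
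\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Much of what is known about solitons in nonlinear field theories comes from first-order equations which imply the second-order Euler-Lagrange (EL) equations. Kinks, lumps, vortices, monopoles and instantons are all studied in this way, and several methods for finding such equations are in use. The oldest is the Bogomolnyi trick \cite{BPST,bogom}, where the energy is written as a sum of squares plus a homotopy invariant. It gives an energy bound together with the equations, but the squares have to be guessed.

A second method, the first-order formalism \cite{bazeia}, starts from a first integral, typically the vanishing of the stress. A third group consists of the on-shell method \cite{onshell} and the BPS lagrangian method \cite{bpslag}. In the latter, one equates the lagrangian to a trial expression. This expression need not be a total derivative, in which case its own EL equations are imposed as constraints \cite{nonboundary}.

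The fourth method is the subject of this paper. It goes back to the strong necessary conditions of Sokalski and collaborators \cite{sok1,sok2}, and was brought to its general form by Adam and Santamaria \cite{AS}, who named it the First-Order Euler-Lagrange (FOEL) formalism. One subtracts a total derivative from the lagrangian density, $\bar\cL=\cL-D_\mu J^\mu$, and imposes
\be\label{foel}
\frac{\partial\bar\cL}{\partial\phi^a_\mu}=0\;,\qquad \frac{\partial\bar\cL}{\partial\phi^a}=0 .
\ee
Two questions are left open in \cite{AS}. Firstly, it is asserted there, without proof, that the method applies to every system whose order can be reduced. Secondly, Eqs.~(\ref{foel}) outnumber the unknowns, and their consistency is examined case by case, using an ansatz for $J^\mu$. If the ansatz fails, one does not know whether another current would have worked.

It is instructive to look first at one dimension. Take two fields with the static energy density $\frac12|\phi'|^2+\frac12|\phi|^2$, so that the EL equations are $\phi''=\phi$. The first-order system
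\be
\phi'=C\phi\;,\qquad C^2=1
\ee
implies them for every constant matrix $C$ with square one. The first FOEL equation, however, reads $\phi'=\nabla_\phi J(x,\phi)$, so the method only finds the symmetric matrices $C$. Geometrically, the symplectic form must vanish on the family of solutions. In mechanics this is the known distinction between the standard and the generalised Hamilton-Jacobi problem \cite{carinena}; see also \cite{ferreira} for the relation with self-duality.

In field theory, the closest earlier work we know is the following. Vitagliano \cite{vitagliano} extended the generalised Hamilton-Jacobi theory to subsystems with a finite-dimensional space of local solutions, which excludes the usual Bogomolnyi equations in more than one dimension. Khavkine \cite{khavkine} and Druzhkov \cite{druzhkov} related the lagrangians whose EL equations follow from a given system to the presymplectic structures of that system. In particular, Druzhkov showed that for so-called $\ell$-normal systems the presymplectic structure determines the restriction of the variational principle to the system. These works do not address whether a first-order total derivative exists, which is what (\ref{foel}) requires. It is also well known that gradient flows of suitable local functionals are Bogomolnyi equations, the standard example being instantons and the Chern-Simons functional \cite{floer}. Our main theorem contains a converse of this observation.

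It is the purpose of this paper to answer the two questions above. We first give a necessary and sufficient condition for a reduction to follow from the FOEL method, with currents of any order allowed. For normal (Cauchy-Kovalevskaya) systems, which include the standard Bogomolnyi equations, the condition becomes a finite test on the canonical momenta. If the test is passed, the total derivative is of first order, unique, and given by a formula. This replaces ans\"atze by complete classifications. The first-order equations which appear in our lists are known or are simple variants of known ones. The new statement is that there are no others, and it assumes neither an ansatz nor supersymmetry (for a classification based on supersymmetry see, e.g., \cite{eto}).

The paper is organised as follows. Section II contains the criterion. In Section III we apply it to generalised Skyrme models, to the O(7) sigma model and to Yang-Mills theory, and we show what changes for overdetermined systems. Section IV contains our conclusions, and three proofs are given in the appendices. All functions are smooth, and all statements are local unless we say otherwise. We write $\phi^a_\mu=\partial_\mu\phi^a$, with $a=1,\dots,m$ and $\mu=1,\dots,d$, and sum over repeated indices. The symbol $\cL$ stands for a lagrangian density or a static energy density.

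%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Range of the First-Order Euler-Lagrange Formalism}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cL=\cL(x,\phi^a,\phi^a_\mu)$, where the $\phi^a$ may include components of gauge fields. We treat the fields and all their derivatives as independent (jet) variables. Further, $\delta$ denotes the exterior derivative in these variables, which commutes with the total derivatives $D_\mu$. The first variation is
\be\label{firstvar}
\delta\cL=E_a(\cL)\,\delta\phi^a+D_\mu\theta^\mu\;,\qquad
E_a(\cL)=\frac{\partial\cL}{\partial\phi^a}-D_\mu p^\mu_a\;,\qquad \theta^\mu=p^\mu_a\,\delta\phi^a ,
\ee
with $p^\mu_a=\partial\cL/\partial\phi^a_\mu$. The symplectic current is $\Omega^\mu=\delta\theta^\mu$.

Let $Z$ be a system of first-order equations, and let $Z^\infty$ be the set defined by $Z$ and all its differential consequences. We assume that $Z^\infty$ is in solved form. That is to say, it expresses some jet variables as functions of $x$ and of the remaining ones, which are free. The sign $\approx$ denotes equality when both the jet variables and their variations are restricted to $Z^\infty$. We use three notions.

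1. $Z$ is a {\em reduction} of $\cL$ if $E_a(\cL)\approx0$.

2. $Z$ is a {\em FOEL system} if there is a current $J^\mu$, depending on $x$ and finitely many jet variables, such that the partial derivatives of $\bar\cL=\cL-D_\mu J^\mu$ with respect to all jet variables vanish on $Z^\infty$. We call the current {\em standard} if $D_\mu J^\mu$ contains only first derivatives. These are the currents admitted in \cite{AS}, and for them the condition is (\ref{foel}).

3. $Z$ is {\em isotropic} if $\Omega^\mu\approx D_\nu\Sigma^{\mu\nu}$ for a local two-form $\Sigma^{\mu\nu}=-\Sigma^{\nu\mu}$.

The FOEL property must refer to systems, because a single solution always satisfies (\ref{foel}): take $J^\mu=p^\mu_a(x)\phi^a$, with the momenta evaluated on that solution. The general criterion, proved in Appendix B, is as follows.

\medskip\noindent
{\bf Theorem 1.} {\em A reduction $Z$ is a FOEL system if and only if there are local functions $\eta^\mu$ and local one-forms $\tau^{\mu\nu}=-\tau^{\nu\mu}$ with
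\be\label{exact}
\theta^\mu\approx\delta\eta^\mu+D_\nu\tau^{\mu\nu}.
\ee
In particular, every FOEL system is isotropic.}
\medskip

To obtain a finite test, we single out one coordinate, $x^\mu=(t,x^i)$ with $i=1,\dots,n=d-1$. It need not be a physical time. We call $Z$ {\em normal} if the fields can be split as $\phi^a=(u^\alpha,w^\rho)$ such that $Z$ reads
\be\label{normal}
u^\alpha_t=V^\alpha(x,\phi,\phi_i,w_t),
\ee
where the arguments of $V$ range over a box (a product of open intervals). If there are no fields $w$, the system is {\em determined}. The kink, lump and B\"acklund equations of \cite{AS} are determined normal systems. The BPS Skyrme, vortex, monopole and instanton equations are normal and underdetermined; in the gauge theories, $w=A_t$. A normal system is in solved form, the free variables being $u$ with its $x^i$ derivatives and $w$ with all its derivatives.

For a normal system we define
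\be\label{Ndef}
\pi_a=p^t_a\big|_Z\;,\qquad H=\big(p^t_a\phi^a_t-\cL\big)\big|_Z\;,\qquad N=\pi_a\phi^a_t-H ,
\ee
where the bar means that $u_t$ is replaced by $V$. We abbreviate $\pi_{a,b}=\partial\pi_a/\partial\phi^b$ and $\pi^i_{a,b}=\partial\pi_a/\partial\phi^b_i$. Our main result is the following.

\medskip\noindent
{\bf Theorem 2.} {\em For a normal reduction $Z$ of $\cL$, the following are equivalent.

(a) $Z$ is a FOEL system with a standard current.

(b) $Z$ is a FOEL system with a current of any order.

(c) $Z$ is isotropic.

(d) The $\pi_a$ do not depend on $w_t$ and satisfy the Helmholtz conditions
\be\label{helm}
\pi^i_{a,b}+\pi^i_{b,a}=0\;,\qquad \pi_{a,b}-\pi_{b,a}+D_i\pi^i_{b,a}=0 .
\ee
In this case $N$ is a total derivative, and every standard current which produces $Z$ satisfies $D_\mu J^\mu=N$ up to a function of $x$.}
\medskip

The proof uses the classical description of null lagrangians \cite{BCO}, recalled with its proof in Appendix A. If a first-order function $N$ obeys $E_a(N)\equiv0$, then $N\,d^dx$ is the pull-back of a closed $d$-form on $(x,\phi)$ space. Hence $N$ is a linear combination of minors of the matrix $\phi^a_\mu$, and it is the divergence of a standard current. In particular, $N$ is affine along every line of rank-one direction in the space of matrices.

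{\em Proof of Theorem 2.} Obviously (a) implies (b), and (b) implies (c) by Theorem 1.

Assume (c). Its $t$ component is $\delta\pi_a\wedge\delta\phi^a\approx D_i\Sigma^{ti}$. At fixed $t$, the free variables are $u,w,w_t,w_{tt},\dots$ and their $x^i$ derivatives, and $D_i$ acts on them in the ordinary way. So the identity holds when $u,w,w_t,\dots$ are arbitrary functions of $x^i$ with values in the box, and for arbitrary variations of them. For two variations of compact support, integration gives
\be\label{slice}
\int d^nx\,\big(\delta_1\pi_a\,\delta_2\phi^a-\delta_2\pi_a\,\delta_1\phi^a\big)=0 .
\ee
If $\delta_1$ changes only $w_t$, this shows that $\partial\pi_a/\partial w^\rho_t=0$. After a partial integration, (\ref{slice}) then becomes $\int d^nx\,\delta_2\phi^a\,\cW_{ab}\,\delta_1\phi^b=0$, where
\be\label{Wop}
\cW_{ab}=\big(\pi^i_{a,b}+\pi^i_{b,a}\big)D_i+\pi_{a,b}-\pi_{b,a}+\big(D_i\pi^i_{b,a}\big).
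\ee
Therefore $\cW=0$, which is (d).

Next, observe that $N=\cL|_Z+\pi_\alpha(u^\alpha_t-V^\alpha)$ is the first Taylor polynomial of $\cL$ in $u_t$ about $Z$. So $\cL-N$ and its $u_t$ derivatives vanish on the graph $u_t=V$. By the chain rule, {\em all} first partial derivatives of $\cL-N$ vanish there. Consequently, for any normal system,
\be\label{ELN}
E_a(\cL)\approx E_a(N).
\ee
Suppose that $\pi$ does not depend on $w_t$. Then neither does $H$, since $\partial H/\partial w^\rho_t=(\partial\pi_a/\partial w^\rho_t)\,\phi^a_t|_Z$. We get
\begin{align}
E_a(N)&=-D_t\pi_a+\pi_{b,a}\phi^b_t-D_i\big(\pi^i_{b,a}\phi^b_t\big)-E_a(H)\nonumber\\
&=-\cW_{ab}\phi^b_t-\partial_t\pi_a-E_a(H),\label{key}
\end{align}
where $\partial_t$ acts only on the explicit $t$ dependence. Now assume (d). Then $E_a(N)=-\partial_t\pi_a-E_a(H)$ depends only on $x$, $\phi$ and $x^i$ derivatives of $\phi$, all of which are free on $Z^\infty$. It vanishes on $Z^\infty$ by (\ref{ELN}), so it vanishes identically. Hence $N=D_\mu J^\mu$ with a standard current, and $\bar\cL=\cL-N$ satisfies (\ref{foel}) on $Z$. This is (a).

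Finally, let $N'$ be the divergence of any standard current producing $Z$. By (\ref{foel}), $\cL-N'$ is a function of $x$ alone on $Z$, and we absorb this function into $N'$. Then $N$ and $N'$ agree on $Z$ together with their $u_t$ derivatives. Both are affine in $u_t$, so they are equal. $\Box$

Three comments complete the general discussion.

1) Suppose that $\cL$ is convex in $\phi_t$, as is the case for all the energies in Section III. Then $\cL-N$ is convex in $\phi_t$ and has a critical point with value zero, so
\be
\cL\ge N\;,\qquad\mbox{with equality on }Z .
\ee
If $\cL$ is quadratic in $\phi_t$, then $\cL-N$ is a sum of squares. For normal systems in such theories, the FOEL method and the Bogomolnyi trick therefore have exactly the same range. Moreover, (\ref{Ndef}) does not depend on the choice of field coordinates. If $Z$ is defined for all values of $(x,\phi,\phi_i)$, the local densities $N$ thus fit together into a global null lagrangian. The solutions of $Z$ then minimise the energy in their homotopy class, for fixed boundary values.

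2) By uniqueness, $N$ inherits the translation and rotation symmetries common to $\cL$ and $Z$. Suppose both are invariant under all translations and rotations of $x$, acting trivially on the fields. As there are no invariant $k$-forms on $\mathbb{R}^d$ for $0<k<d$, $N$ is a constant plus the pull-back of a closed $d$-form on the target. On $Z$, the stress tensor $p^\mu_a\phi^a_\nu-\delta^\mu_\nu\cL$ equals that of $N$, which is a constant multiple of $\delta^\mu_\nu$. The stress condition of the first-order formalism is thus a consequence of the FOEL property.

3) The proof also shows how to extend the method so that it misses nothing. By (\ref{ELN}) and (\ref{key}), a determined system $\phi_t=V$ is a reduction if and only if
\be\label{genHJ}
\cW_{ab}V^b+\partial_t\pi_a+E_a(H)=0 .
\ee
This is the field-theoretic form of the generalised Hamilton-Jacobi equation of \cite{carinena}. The FOEL method finds precisely its solutions with $\cW=0$. For these, $\pi_a$ is the variational derivative of a local functional. All other normal reductions are obtained by subtracting a density $N$ which is affine in $u_t$ and whose EL equations hold on $Z$ without holding identically. This is the idea of \cite{nonboundary}, which is therefore complete for normal systems once all such $N$ are admitted.

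We remark that, given Theorem 1, the equivalence of (b) and (c) can also be inferred from \cite{druzhkov}, and that first-order solutions of the Helmholtz conditions were studied in \cite{hakova}. The applications below rest on the further statement that every normal FOEL system, whatever its current, comes from the single first-order density (\ref{Ndef}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications of the criterion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section space is Euclidean and $d\ge2$. We write $b_i=\phi_i$ for the columns of the matrix of $x^i$ derivatives, and $B=(b_1,\dots,b_n)$. By Theorem 2 and Appendix A, every normal FOEL system has the following two properties.

(P1) $H$ and $\pi_a$ are linear combinations of minors of $B$, with coefficients depending on $(x,\phi)$. They are thus polynomials, defined for all $B$, and affine along rank-one lines.

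(P2) Along the line $b_j=sa$, with the other columns fixed, $\pi=\pi^0+s\beta$ with $\beta_ca^c=0$. This follows from the first condition in (\ref{helm}).

\subsection{Generalised Skyrme models}

Let the fields take values in an $m$-dimensional Riemannian manifold with metric $g$, which we use to identify vectors and covectors. We consider the energy densities
\be\label{skyrme}
\cL=U(\phi)+\frac12\sum_{k=1}^{\min(d,m)}c_k(\phi)\sum_{\mu_1<\dots<\mu_k}|\phi_{\mu_1}\wedge\dots\wedge\phi_{\mu_k}|^2 .
\ee
Each $c_k$ is either positive or identically zero, and not all of them vanish. The terms $k=1,2,3$ are the sigma model term, the Skyrme term and the sextic term. The family contains the baby Skyrme, Skyrme-Faddeev, SU(2) Skyrme and BPS Skyrme models. If only one $c_k$ is present, we set it to one by rescaling $g$.

\medskip\noindent
{\bf Theorem 3.} {\em If (\ref{skyrme}) has a normal FOEL system, then only one $c_k$ is nonzero, and $k=1$ or $k=d$. The systems without explicit $x$ dependence are the following.

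(i) For $k=1$, they are $\phi_t=X+I_i\phi_i$, with $U=\frac12|X|^2+{\rm const}$. Here the $I_i$ are anticommuting orthogonal almost complex structures, and the forms (\ref{closed}) below are closed. For $d=2$ the target is almost K\"ahler, and $X$ is the gradient of the real part of a holomorphic function. For $d=3$ it is hyperk\"ahler, and $I_1I_2X$ is a triholomorphic Killing field. For $d=4$ it is a product of at most two hyperk\"ahler manifolds, and for $d\ge5$ it is flat. For $d\ge4$, $U$ is at most a mass term for decoupled free fields.

(ii) For $k=d$, each of them is contained in a system (\ref{topsys}) below. Where $\Psi\neq0$, one has $m=d$, or $d=2$ with $m$ even, or $(d,m)=(3,7)$, or $(d,m)=(4,8)$.}
\medskip

We prove the three statements in turn.

\subsubsection{Models without a normal sector}

We write $\cL=\cL_0(B)+\frac12\phi_t^TM(B)\phi_t$, where $\cL_0$ and $M$ are polynomial in $B$. On $Z$ we have $\pi=M\phi_t$. Wherever $M$ is invertible, it follows that
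\be\label{HJ}
2H=\pi^TM^{-1}\pi-2\cL_0 .
\ee
By (P1), this is an identity between rational functions of $B$. If $\det M\not\equiv0$, it extends from the box to all $B$ with $\det M\neq0$.

Fix $(x,\phi)$ and take mutually orthogonal columns $b_i$. Then $M$ is diagonal in an orthonormal frame containing their directions. Its eigenvalue on a frame vector $f$ is
\be\label{eigen}
M_f=\sum_kc_k\,\sigma_{k-1}\big(|b_i|^2:\ b_i\perp f\big),
\ee
where $\sigma_j$ is the $j$-th elementary symmetric polynomial. Put $b_1=sa$, with $a$ a unit vector, and keep the other columns fixed. Then $M_a$ is independent of $s$, and $2\cL_0=M_as^2+{\rm const}$. As $H$ is affine in $s$, Eq.~(\ref{HJ}) requires
\be\label{limit}
\lim_{s\to\infty}s^{-2}\,\pi^TM^{-1}\pi=M_a .
\ee

Suppose first that $c_k>0$ for some $k$ with $2\le k\le d-1$. Let $b_2,\dots,b_k$ be orthonormal and orthogonal to $a$, and let the remaining columns vanish. By (\ref{eigen}), $M_a\ge c_k$, and $M_f\ge c_ks^2$ for all other frame vectors. By (P2), the component of $\pi$ along $a$ is constant, and the other components grow at most linearly. So $\pi^TM^{-1}\pi$ is bounded as $s\to\infty$, contradicting (\ref{limit}).

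It remains to exclude the case where exactly $c_1$ and $c_d$ are positive, so that $m\ge d$. Let $\beta_0$ be the vector $\beta$ of (P2) for $b_2=\dots=b_n=0$. Choose a subspace $R$ of dimension $d-2$ orthogonal to $a$ and $\beta_0$. Let $b_2,\dots,b_n$ be $\epsilon$ times an orthonormal basis of $R$. The eigenvalues of $M$ are $c_1$ on $a$ and on $R$, and $c_1+c_d\,\epsilon^{2(d-2)}s^2$ on the orthogonal complement. Eq.~(\ref{limit}) says that the projection of $\beta$ onto $R$ has length $c_1$ for every $\epsilon>0$. But this projection tends to zero for $\epsilon\to0$, because $\beta\to\beta_0$. This contradiction proves the first statement of Theorem 3.

In particular, the full baby Skyrme model has no normal FOEL system, whatever the potential and the current. In \cite{AS}, a failure of this kind was observed for one ansatz. The isolated holomorphic solitons discussed there solve an overdetermined system, in agreement with our result.

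\subsubsection{Sigma models}

For $k=1$ we have $\phi_t=\pi$ on $Z$. As $\pi$ does not depend on $w_t$, the system is determined, and
\be
H=\frac12|\pi|^2-\frac12\sum_i|b_i|^2-U .
\ee
Suppose that $\pi$ has degree $l\ge2$ in $B$, with leading part $\pi_{(l)}$. The leading part of $H$ is then $\frac12|\pi_{(l)}|^2$. It is non-negative, and by (P1) it is affine in each entry of $B$. It must therefore be constant, which is impossible. So $\pi=X+I_ib_i$, where the $I_i$ are antisymmetric by (P2).

On $b_i=s\,\xi_ia$, the $s^2$ term of $H$ must vanish. This gives $|\xi_iI_ia|^2=|\xi|^2|a|^2$, that is,
\be\label{cliff}
I_iI_j+I_jI_i=-2\delta_{ij} .
\ee
The density (\ref{Ndef}) becomes
\be
N=U-\frac12|X|^2+g(X,\phi_t)+g(I_iX,b_i)+g(\phi_t,I_ib_i)+\sum_{i<j}g(b_i,I_iI_jb_j),
\ee
and $\cL-N=\frac12|\phi_t-X-I_ib_i|^2$. Without explicit $x$ dependence, the $d$-form belonging to $N$ is closed if and only if each of its coefficients is closed on the target. So $U-\frac12|X|^2$ must be constant, and
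\be\label{closed}
g(X,\cdot)\;,\quad g(I_iX,\cdot)\;,\quad g(\cdot,I_i\cdot)\;,\quad g(\cdot,I_iI_j\cdot)\quad(i<j)
\ee
must be closed. These conditions are also sufficient. Appendix C translates them into the geometric statements of (i). One recovers the equations for domain wall junctions \cite{GT}, their hyperk\"ahler version \cite{GTT}, and the Fueter equation \cite{haydys}.

If explicit $x$ dependence is allowed, the two-forms in (\ref{closed}) must still be closed at each fixed $x$. Indeed, their exterior derivatives along the target are the only terms with three differentials $d\phi^a$ in the exterior derivative of the $d$-form. Hence
\be\label{aK}
\mbox{\em a sigma model with a normal FOEL system has a locally almost K\"ahler target.}
\ee

\subsubsection{Models of BPS Skyrme type}

For $k=d$, let $\Delta=|b_1\wedge\dots\wedge b_n|^2$, and let $\phi_t^\perp$ be the part of $\phi_t$ orthogonal to all the $b_i$. Where $\Delta\neq0$, we have on $Z$
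\be
\pi=\Delta\,\phi_t^\perp\;,\qquad H=\frac{|\pi|^2}{2\Delta}-U .
\ee
So $g(\pi,b_j)=0$ identically in $B$. By (P2), the part of $\pi$ which is linear in $b_j$ is orthogonal to $b_j$. The part independent of $b_j$ is then orthogonal to every vector, and vanishes. Thus $\pi$ is linear in each column, and $\pi=\Psi(\cdot,b_1,\dots,b_n)$ for a $d$-form $\Psi$ on the target.

It follows that the polynomial $H$ is homogeneous of degree zero in $B$, hence independent of $B$. Without explicit $x$ dependence, $N=\Psi(\phi_t,b_1,\dots,b_n)-H$ is null if and only if $\Psi$ is closed and $H$ equals a constant $P$. We arrive at
\be\label{topsys}
\Delta\,\phi_t^\perp=\Psi(\cdot,b_1,\dots,b_n)\;,\qquad d\Psi=0\;,\qquad |\Psi(\cdot,b_1,\dots,b_n)|^2=2(U+P)\Delta ,
\ee
where the last relation holds for all $B$. Conversely, given such a $\Psi$, one has $\cL-N=|\Delta\phi_t^\perp-\pi|^2/(2\Delta)$. So the first equation in (\ref{topsys}) is a normal FOEL system.

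Where $\Psi\ne0$, the last relation says that $\Psi$ defines an $n$-fold vector cross product for the metric $\tilde g=(2U+2P)^{1/d}g$. By the theorem of Brown and Gray \cite{BG}, such a product exists on $\mathbb{R}^m$, $m>n\ge1$, exactly for $n=m-1$, for $n=1$ with $m$ even, and for $(n,m)=(2,7)$ or $(3,8)$. This completes the proof of Theorem 3.

For $m=d$, Eq.~(\ref{topsys}) is the equation of the BPS Skyrme model at pressure $P$ \cite{BPSsk,thermo}. In the other cases, $\tilde g$ is almost K\"ahler, or carries a closed $G_2$ structure or a closed Spin(7) structure. The solutions are then calibrated submanifolds in the sense of \cite{HL}, parametrised such that their volume density in the metric $g$ is $\sqrt{2(U+P)}$. As an explicit example, take $d=3$, any $U>0$, and the target $\mathbb{R}^7$ with $g=(2U)^{-1/3}\tilde g$, where $\tilde g$ is flat. With $\Psi$ the constant associative three-form and $P=0$, this is a seven-field version of the BPS Skyrme model.

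\subsection{A reduction beyond the FOEL method}

Consider the O(7) sigma model in the plane, with a unit vector $\vec\phi\in\mathbb{R}^7$ and $\cL=\frac12(|\vec\phi_t|^2+|\vec\phi_x|^2)$. Let $\times$ be the octonionic cross product. The determined normal system
\be\label{S6}
\vec\phi_t=\vec\phi\times\vec\phi_x
\ee
describes the pseudoholomorphic curves in $S^6$. It is well known to be a reduction, and the check is short. Eq.~(\ref{S6}) implies $\vec\phi_x=-\vec\phi\times\vec\phi_t$ and $|\vec\phi_t|=|\vec\phi_x|$, so that
\be
\vec\phi_{tt}+\vec\phi_{xx}=2\,\vec\phi_t\times\vec\phi_x=2\,\vec\phi_x\times(\vec\phi_x\times\vec\phi)=-\big(|\vec\phi_t|^2+|\vec\phi_x|^2\big)\vec\phi ,
\ee
which is the EL equation. Every pseudoholomorphic sphere gives a smooth solution of finite energy. Such spheres exist, including ones which span all of $\mathbb{R}^7$ \cite{bryant}.

On the other hand, no open subset of the round sphere $S^m$, $m\ge3$, is almost K\"ahler. For odd $m$ this is obvious. For even $m$, the K\"ahler form $\omega$ would be closed, coclosed and of constant length. The Weitzenb\"ock formula on the unit sphere would then give
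\be
0=|\nabla\omega|^2+2(m-2)|\omega|^2 ,
\ee
which is impossible. Together with (\ref{aK}), this proves the following.

\medskip\noindent
{\bf Corollary.} {\em The planar O(7) sigma model has a normal reduction with nontrivial finite-energy solutions. It has no normal FOEL system, even locally, for currents of any order and with any explicit coordinate dependence.}
\medskip

So the FOEL method is not universal. The extension in comment 3) does find (\ref{S6}). The density to be subtracted is $N=\vec\phi_t\cdot(\vec\phi\times\vec\phi_x)$, the pull-back of a two-form which is not closed.

\subsection{Yang-Mills theory}

Let $\cL=\frac12\sum_{\mu<\nu}|F_{\mu\nu}|^2$, with a compact simple gauge algebra.

\medskip\noindent
{\bf Theorem 4.} {\em The normal FOEL systems which are invariant under translations and gauge transformations are $F=0$ for $d=2$, the (anti-)self-duality equations for $d=4$, and the Spin(7) instanton equations for $d=8$. There are none in any other dimension.}
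\medskip

{\em Proof.} The momentum conjugate to $A_i$ is $F_{ti}$. By Theorem 2, on $Z$ we have $F_{ti}=\pi_i(A_\mu,\partial_jA_\mu)$. Since $Z$ is gauge invariant, $\pi_i$ is gauge covariant, and is therefore an equivariant function of the $F_{jk}$ alone. The only remaining $t$ derivative, $\partial_tA_t$, can be shifted freely by a gauge transformation, so $Z$ contains no further equations. Using $F_{ti}=\partial_tA_i-\cD_iA_t$, where $\cD$ is the covariant derivative, we find
\be
H=\frac12\sum_i|\pi_i|^2-\frac12\sum_{j<k}|F_{jk}|^2+\langle\pi_i,\cD_iA_t\rangle .
\ee
If $\pi$ had degree $l\ge2$, the leading part of $H$ would be $\frac12\sum_i|\pi_{(l)i}|^2$, which is excluded as in the sigma model. So $\pi_i$ is affine in $F_{jk}$. The adjoint representation has no invariant vector and is absolutely irreducible. Hence $\pi_i=\frac12c_{ijk}F_{jk}$, with real constants $c_{ijk}=-c_{ikj}$. The first condition in (\ref{helm}) gives $c_{ijk}=-c_{kji}$, so $c$ is a three-form.

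Now shift $\partial_jA_k$ by $s\,\xi_j\zeta_kT$, with $T$ in the Lie algebra. This is a rank-one line, so the $s^2$ term of $H$ vanishes:
\be
\sum_i(c_{ijk}\xi_j\zeta_k)^2=|\xi\wedge\zeta|^2 .
\ee
Either $n=1$ and $c=0$, or $c$ is a two-fold vector cross product on $\mathbb{R}^n$. In the second case $n=3$ or $n=7$, and $c$ is the standard product up to an orthogonal transformation \cite{BG}. The systems $F_{ti}=\frac12c_{ijk}F_{jk}$ are those listed \cite{BPST,CDFN}.

Conversely, for these $c$ the quadratic form $\sum_i|\pi_i|^2-\sum_{j<k}|F_{jk}|^2$ vanishes on decomposable two-forms, so it is given by a constant four-form. Then $\cL-\frac12\sum_i|F_{ti}-\pi_i|^2$ is a constant four-form contracted with $\tr(F\wedge F)$, which is a total derivative. $\Box$

\subsection{Overdetermined systems}

Theorem 1 also holds for overdetermined systems, but Theorem 2 does not. We show by two examples that normality is needed both for (b)$\Rightarrow$(a) and for (c)$\Rightarrow$(b).

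\subsubsection{Higher currents}

Let $d=m=2$ and $\cL=(\phi^1_1)^4$, and let $Z$ state that the matrix $\phi^a_\mu$ is a rotation by an angle $\vartheta$ near zero. The solutions are the rigid motions. All their second derivatives vanish, so $Z$ is a reduction. At fixed $(x,\phi)$, a combination of minors restricts on $Z$ to a combination of $1$, $\cos\vartheta$ and $\sin\vartheta$. As $\cL=\cos^4\vartheta$ is not of this form, no standard current works.

However, we may use $x$ and the three parameters of the rigid motion as coordinates on $Z^\infty$. Then $D_\mu=\partial/\partial x^\mu$, and $\delta$ acts only on the parameters. With $\eta^\mu=\frac12x^\mu\cos^4\vartheta$, the current $\theta^\mu-\delta\eta^\mu$ is conserved by (\ref{firstvar}). The Poincar\'e lemma in $x$ gives (\ref{exact}), so $Z$ is a FOEL system. For overdetermined systems, higher currents thus strictly enlarge the method of \cite{AS}.

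\subsubsection{Isotropy without a current}

Take the SU(3) Chern-Simons theory on $\mathbb{R}^5$. Up to a constant factor,
\be
\cL\,d^5x=\tr\Big(A\,dA\,dA+\frac32A^3dA+\frac35A^5\Big),
\ee
with EL form $3\,\tr(\delta A\,F^2)$. The system $F=0$ is a reduction. For two variations $\alpha,\beta$ of $A$, the divergence of $\Omega^\mu$ is, up to sign,
\be
3\,\tr\big[\alpha(\cD\beta\,F+F\,\cD\beta)-\beta(\cD\alpha\,F+F\,\cD\alpha)\big]=-3\,d\,\tr\big[(\alpha\beta-\beta\alpha)F\big].
\ee
By (\ref{poinc}) below, $\Omega^\mu$ differs from a term proportional to $F$ by $D_\nu\Sigma^{\mu\nu}$. So $F=0$ is isotropic.

Suppose it were a FOEL system, with a current defined for all flat connections. Then $\cL-D_\mu J^\mu$ would be a function of $x$ alone on $Z^\infty$. For $A=h^{-1}dh$, with $h=1$ outside a ball, the action would be the same as for $A=0$, namely zero. But the action equals $\frac1{10}\int\tr(h^{-1}dh)^5$, which is nonzero for a generator of $\pi_5({\rm SU}(3))$ \cite{witten}. So no such current exists.

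%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have determined the range of the FOEL formalism. A reduction can be obtained by adding a total derivative precisely if the symplectic potential is exact on it. For normal systems this is decided by the Helmholtz conditions (\ref{helm}). The total derivative is then (\ref{Ndef}), higher currents give nothing new, and for convex energies there is always a Bogomolnyi bound. The O(7) model shows that the method is not universal, and comment 3) gives an extension which covers all normal reductions. For generalised Skyrme models and for Yang-Mills theory we obtained complete lists of normal sectors.

These lists bear on the relation with supersymmetry, about which \cite{AS} asked. For sigma models in $d\ge3$, a normal FOEL system without explicit $x$ dependence forces the hyperk\"ahler geometry familiar from theories with eight supercharges. In $d=2$ it only forces an almost K\"ahler structure, which is weaker than the K\"ahler condition of four supercharges. Our lists do not cover overdetermined sectors. For those, Theorem 1 is a criterion but not a finite test, and finding such a test remains an open problem.

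\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{First-order null lagrangians}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $N(x,\phi,\phi_\mu)$ be defined on a box, with $E_a(N)\equiv0$. Put $N^{\mu\nu}_{ab}=\partial^2N/\partial\phi^a_\mu\partial\phi^b_\nu$. The vanishing of the coefficient of $\phi^b_{\mu\nu}$ in $E_a(N)$ gives $N^{\mu\nu}_{ab}=-N^{\nu\mu}_{ab}$. As $N^{\mu\nu}_{ab}=N^{\nu\mu}_{ba}$, this tensor is also antisymmetric in $a,b$. Differentiating further, the tensor of $k$-th derivatives is totally antisymmetric in both sets of indices, and so vanishes for $k>\min(d,m)$.

Thus $N$ is a polynomial in $\phi_\mu$, and a linear combination of minors. Equivalently, $N\,d^dx$ is the pull-back, by the graph of $\phi$, of a $d$-form $\omega$ on $(x,\phi)$ space. This form is unique because the minors are linearly independent.

By Cartan's formula, $E_a(N)\,d^dx$ is the pull-back of the contraction of $d\omega$ with $\partial/\partial\phi^a$. So all these contractions vanish. Every monomial of a $(d+1)$-form contains some $d\phi^a$, hence $d\omega=0$. The Poincar\'e lemma gives $\omega=d\alpha$ by a single integration. The pull-back of $\alpha$ is the required standard current.

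%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem 1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the algebraic Poincar\'e lemma \cite{takens}. For local forms $\kappa^\mu$ of degree at least one in the variations, on the unrestricted jet space,
\be\label{poinc}
D_\mu\kappa^\mu=0\quad\Longrightarrow\quad\kappa^\mu=D_\nu\tau^{\mu\nu}\;,\qquad\tau^{\mu\nu}=-\tau^{\nu\mu}.
\ee
Let $\mathcal{I}$ be the set of local one-forms all of whose coefficients vanish on $Z^\infty$. Membership in $\mathcal{I}$ is stronger than being $\approx0$. The set $\mathcal{I}$ is preserved by the $D_\mu$, and the FOEL property reads $\delta\bar\cL\in\mathcal{I}$.

Assume that $\delta\bar\cL\in\mathcal{I}$. Partial integration gives $\delta\bar\cL=E_a(\cL)\delta\phi^a+D_\mu\bar\theta^\mu$. The coefficients of $\bar\theta^\mu$ are sums of total derivatives of partial derivatives of $\bar\cL$, so $\bar\theta^\mu\in\mathcal{I}$. Comparing with (\ref{firstvar}), we see that $\theta^\mu-\delta J^\mu-\bar\theta^\mu$ is identically conserved. Then (\ref{poinc}) gives (\ref{exact}), with $\eta^\mu=J^\mu$. Applying $\delta$ to (\ref{exact}) shows that $Z$ is isotropic.

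For the converse, we use a correction by terms linear in the equations, as in \cite{khavkine,druzhkov}. Write $Z^\infty$ as $\Phi_r=0$, where each $\Phi_r$ is a solved-for jet variable minus its expression in the free variables. The $\delta\Phi_r$ and the variations of the free variables form a basis of one-forms. Express $\eta^\mu$ and $\tau^{\mu\nu}$ through the free variables. Then (\ref{exact}) means that
\be
\theta^\mu-\delta\eta^\mu-D_\nu\tau^{\mu\nu}=\lambda^{\mu r}\delta\Phi_r+\kappa^\mu\;,\qquad\kappa^\mu\in\mathcal{I},
\ee
with a finite sum over $r$. Define $J^\mu=\eta^\mu+\lambda^{\mu r}\Phi_r$. It follows that
\be
\theta^\mu-\delta J^\mu-D_\nu\tau^{\mu\nu}=\kappa^\mu-\Phi_r\,\delta\lambda^{\mu r}\in\mathcal{I}.
\ee
Taking the divergence and using (\ref{firstvar}), we get $\delta\bar\cL-E_a(\cL)\delta\phi^a\in\mathcal{I}$. Since $Z$ is a reduction, $\delta\bar\cL\in\mathcal{I}$. $\Box$

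%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The target geometry in Theorem 3 (i)}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $d=2$, the closedness of $g(\cdot,I_1\cdot)$ is the almost K\"ahler condition. The one-forms in (\ref{closed}) give $X=\nabla W$ and $I_1X=\nabla\tilde W$. These are the Cauchy-Riemann equations for $W+i\tilde W$.

Let $d\ge3$. For $i\ne j$, the triple $I_i,I_j,I_iI_j$ satisfies the quaternion relations and has closed K\"ahler forms. By Hitchin's lemma (Lemma 6.8 of \cite{hitchin}), such a triple is hyperk\"ahler. Hence all the $I_i$ are parallel. Put $S=\nabla X$. The one-forms in (\ref{closed}) are closed if and only if $S$ and all $I_iS$ are symmetric, i.e., $S$ is symmetric and anticommutes with all $I_i$. For $d=3$, this is equivalent to $\nabla(I_1I_2X)=I_1I_2S$ being antisymmetric and commuting with $I_1$ and $I_2$. So $I_1I_2X$ is a triholomorphic Killing field.

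For $d\ge4$, the tensor $\Gamma=I_1I_2I_3$ is parallel and symmetric, with $\Gamma^2=1$. The target is therefore locally a Riemannian product, tangent to the eigenspaces $T_\pm$ of $\Gamma$. Both factors are hyperk\"ahler, as $\Gamma$ commutes with $I_1,I_2,I_3$. The curvature operator $R(a,b)$ vanishes if $a\in T_+$ and $b\in T_-$. If $a,b\in T_\pm$, it annihilates $T_\mp$.

The tensor $S$ anticommutes with $\Gamma$, so it exchanges $T_+$ and $T_-$. Consider $Q(a,b,c)=g((\nabla_aS)b,c)$, with each argument in $T_+$ or $T_-$. It is symmetric in $b,c$, and it vanishes if $b$ and $c$ lie in the same eigenspace. Otherwise, we may assume that $c$ lies in the same eigenspace as $a$, and $b$ in the other. The Ricci identity gives
\be
Q(a,b,c)=Q(b,a,c)+g(R(a,b)X,c)=0 .
\ee
So $S$ is parallel.

Now let $Y$ be any parallel endomorphism which exchanges $T_+$ and $T_-$, and let $a,b\in T_\pm$. For $c\in T_\pm$ we have $R(a,b)Yc=0$, because $Yc\in T_\mp$. For $c\in T_\mp$ we have $R(a,b)Yc=YR(a,b)c=0$. Thus the curvature vanishes on the image of $Y$.

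For $Y=S$, this shows that the image of $S$ splits off as a flat factor. The field $X$ is the sum of an affine vector field on this factor and a parallel one on its complement. Hence $U$ is, up to a constant, a mass term for decoupled free fields. For $d\ge5$ we may also take $Y=I_4$, which anticommutes with $\Gamma$ and is invertible. The whole target is then flat. $\Box$

\begin{thebibliography}{99}
\bibitem{BPST} A. A. Belavin, A. M. Polyakov, A. S. Schwartz and Yu. S. Tyupkin, Phys. Lett. B {\bf 59} (1975) 85.
\bibitem{bogom} E. B. Bogomolnyi, Sov. J. Nucl. Phys. {\bf 24} (1976) 449.
\bibitem{bazeia} D. Bazeia, L. Losano and R. Menezes, Phys. Lett. B {\bf 668} (2008) 246.
\bibitem{onshell} A. N. Atmaja and H. S. Ramadhan, Phys. Rev. D {\bf 90} (2014) 105009.
\bibitem{bpslag} A. N. Atmaja, Phys. Lett. B {\bf 768} (2017) 351.
\bibitem{nonboundary} A. N. Atmaja, {\em Searching for BPS vortices with nonzero stress tensor in generalized Born-Infeld-Higgs model}, arXiv:1807.01483.
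\bibitem{sok1} K. Sokalski, Acta Phys. Pol. A {\bf 56} (1979) 571.
\bibitem{sok2} K. Sokalski, \L. St\c{e}pie\'n and D. Sokalska, J. Phys. A {\bf 35} (2002) 6157.
\bibitem{AS} C. Adam and F. Santamaria, {\em The First-Order Euler-Lagrange equations and some of their uses}, JHEP {\bf 12} (2016) 047, arXiv:1609.02154.
\bibitem{carinena} J. F. Cari\~nena, X. Gr\`acia, G. Marmo, E. Mart\'inez, M. C. Mu\~noz-Lecanda and N. Rom\'an-Roy, Int. J. Geom. Meth. Mod. Phys. {\bf 3} (2006) 1417.
\bibitem{ferreira} L. A. Ferreira, {\em The beauty of self-duality}, arXiv:2505.10652.
\bibitem{vitagliano} L. Vitagliano, {\em Hamilton-Jacobi diffieties}, arXiv:1104.0162.
\bibitem{khavkine} I. Khavkine, {\em Presymplectic current and the inverse problem of the calculus of variations}, arXiv:1210.0802.
\bibitem{druzhkov} K. Druzhkov, {\em Lagrangian formalism and the intrinsic geometry of PDEs}, arXiv:2211.15179.
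\bibitem{floer} A. Floer, Commun. Math. Phys. {\bf 118} (1988) 215.
\bibitem{eto} M. Eto, Y. Isozumi, M. Nitta and K. Ohashi, {\em 1/2, 1/4 and 1/8 BPS equations in SUSY Yang-Mills-Higgs systems}, hep-th/0506257.
\bibitem{BCO} J. M. Ball, J. C. Currie and P. J. Olver, J. Funct. Anal. {\bf 41} (1981) 135.
\bibitem{hakova} A. Hakov\'a and O. Krupkov\'a, J. Differential Equations {\bf 191} (2003) 67.
\bibitem{GT} G. W. Gibbons and P. K. Townsend, Phys. Rev. Lett. {\bf 83} (1999) 1727.
\bibitem{GTT} J. P. Gauntlett, D. Tong and P. K. Townsend, Phys. Rev. D {\bf 63} (2001) 085001.
\bibitem{haydys} A. Haydys, {\em Nonlinear Dirac operator and quaternionic analysis}, arXiv:0706.0389.
\bibitem{BG} R. B. Brown and A. Gray, Comment. Math. Helv. {\bf 42} (1967) 222.
\bibitem{BPSsk} C. Adam, J. S\'anchez-Guill\'en and A. Wereszczy\'nski, Phys. Lett. B {\bf 691} (2010) 105.
\bibitem{thermo} C. Adam, C. Naya, J. S\'anchez-Guill\'en, J. M. Speight and A. Wereszczy\'nski, Phys. Rev. D {\bf 90} (2014) 045003.
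\bibitem{HL} R. Harvey and H. B. Lawson, Acta Math. {\bf 148} (1982) 47.
\bibitem{bryant} R. L. Bryant, J. Diff. Geom. {\bf 17} (1982) 185.
\bibitem{CDFN} E. Corrigan, C. Devchand, D. B. Fairlie and J. Nuyts, Nucl. Phys. B {\bf 214} (1983) 452.
\bibitem{witten} E. Witten, Nucl. Phys. B {\bf 223} (1983) 422.
\bibitem{takens} F. Takens, J. Diff. Geom. {\bf 14} (1979) 543.
\bibitem{hitchin} N. J. Hitchin, Proc. London Math. Soc. {\bf 55} (1987) 59.
\end{thebibliography}

\end{document}
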